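\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{{\Bbbk}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fe{\mathfrak{e}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\bL{\bar L}
\newcommand\fin{\mathrm{fin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
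\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Primitive ideals of equivariant map superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B35, 17B65, 17B10, 16D60}
\keywords{Equivariant map superalgebra, loop algebra, affine Lie superalgebra, enveloping algebra, primitive ideal, evaluation module}

\begin{abstract}
Let a finite group act on an affine scheme $X$ of finite type and on a finite dimensional Lie superalgebra $\g$, and let $L$ be the Lie superalgebra of equivariant regular maps from $X$ to $\g$. We prove that the annihilator in $U(L)$ of an arbitrary irreducible $L$-module is generated by its intersection with $U(D)$, where $D$ is an ideal of $L$ that acts through a finite dimensional space of operators. No condition is imposed on $\g$, on the action, or on the module, and the result also holds for affine and toroidal central extensions. When $\g$ is simple, and either $X$ is an irreducible curve with faithful action or the action is free, we deduce a classification of the primitive ideals of $U(L)$ in terms of those for finite dimensional Lie superalgebras. In particular, every irreducible module for a twisted or untwisted loop or current (super)algebra with simple target is either a generalized evaluation module or a faithful module for the enveloping algebra.
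\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section{Introduction}

Suppose that a finite group $\Gamma$ acts on a finite dimensional Lie superalgebra $\g$ and on an affine scheme $X=\Spec A$ of finite type. The \emph{equivariant map superalgebra} $L=(\g\otimes A)^\Gamma$ consists of the equivariant regular maps from $X$ to $\g$. Loop, current and multiloop algebras, their twisted and super versions, and the Onsager algebra are all of this form.

Much work has gone into the irreducible representations of these algebras. The finite dimensional ones were classified for loop algebras in \cite{Cha86,CP86} and for all equivariant map Lie algebras in \cite{NSS12}. In the super case they were classified in \cite{Sav14} for basic classical targets and free actions of abelian groups. Other simple targets, and characters, are treated in \cite{CMS16,Bag15,CM16,CM21}. Quasifinite highest weight modules are characterized in \cite{Sav14}, and weight modules with finite multiplicities are studied in \cite{Lau18,CFR21}. The recurring conclusion is that such a module is a \emph{generalized evaluation module}: the action factors through restriction of maps to a finite subscheme of $X$. In each case this is derived from a finiteness assumption on the module.

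Without such an assumption one cannot expect to list the irreducible modules. The standard replacement is to list their annihilators, the \emph{primitive ideals} of the enveloping algebra. For finite dimensional Lie algebras and superalgebras this is a highly developed theory (see \cite{Duf77,Duf82,Mus92}). Far less is known for map algebras. Chari \cite{Cha85} showed that annihilators of Verma modules over affine Lie algebras are centrally generated. The closest work to ours is that of Biswal and Sierra \cite{BS21}. They proved that the enveloping algebra of an affine Lie algebra is simple at nonzero level, and that proper quotients of the enveloping algebras of loop and current algebras of simple Lie algebras have polynomial growth. To our knowledge, the primitive ideals had not been determined even for $\mathfrak{sl}_2\otimes\mathbb{C}[t]$.

Our main result (Theorem~\ref{thm:control}) concerns every irreducible representation $\rho$ of every equivariant map superalgebra $L$. It produces an explicit ideal $D$ of $L$ such that
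\[
  \dim \rho(D)<\infty \qquad\text{and}\qquad \ker\rho=U(L)\,\bigl(\ker\rho\cap U(D)\bigr).
\]
Thus all relations among the operators $\rho(x)$, $x\in L$, follow from the linear relations, the commutation relations, and the relations that hold inside one finite dimensional ideal of $\rho(L)$. The target may be any finite dimensional Lie superalgebra, the scheme may be singular or nonreduced, the action need not be free, and the module need not have weights. The theorem also covers central extensions such as affine and toroidal superalgebras.

For simple $\g$ this leads to classifications. If $X$ is an irreducible curve on which $\Gamma$ acts faithfully, then the zero ideal is primitive, and every irreducible module with nonzero annihilator in $U(L)$ is a generalized evaluation module (Theorem~\ref{thm:curves}). So a single nontrivial relation can replace all of the finiteness assumptions above. The simplicity theorem of \cite{BS21} extends to derived affine Lie superalgebras (Corollary~\ref{cor:affine}). If $X$ is arbitrary and $\Gamma$ acts freely, the primitive ideals are parameterized by pairs consisting of a closed subscheme of $X/\Gamma$ and a datum for a finite dimensional Lie superalgebra supported at its isolated and embedded closed points (Theorem~\ref{thm:free}). For non-free actions in higher dimension, Theorem~\ref{thm:control} gives the form of all primitive ideals, but we do not determine which data occur.

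The main theorem is modeled on the theorems of Zalesskii and Roseblade, which say that faithful prime ideals in certain group algebras are controlled by the subgroup of elements with finitely many conjugates (see \cite{Ros78}, and \cite{BP90} for related methods in enveloping algebras). In the proof, repeated commutators turn one relation into an identity among currents at $n$ points. We use locality, as in the theory of vertex algebras \cite{Kac98}, to discard the terms supported on diagonals. We then show that arbitrary operators can be inserted between the $n$ currents. A lemma of the kind introduced by Martindale \cite{Mar69} converts the result into a linear relation.

Section~\ref{sec:prelim} collects algebraic preliminaries, and Section~\ref{sec:type} introduces the class of superalgebras to which the proof applies. The key independence property of currents is established in Section~\ref{sec:currents}, and the main theorem in Section~\ref{sec:control}. Sections~\ref{sec:curves} and~\ref{sec:free} contain the two classifications.

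\medskip

\paragraph{\textbf{Notation}} The ground field $\kk$ is uncountable, algebraically closed, and of characteristic zero, for example $\kk=\mathbb{C}$. Modules and ideals of superalgebras are $\Z_2$-graded unless we say otherwise. A \emph{primitive ideal} is the annihilator of an irreducible module, and $\Prim U$ is the set of primitive ideals of $U$. The symbol $\pm$ stands for the sign given by the Koszul rule. The letters $A$ and $B$ denote nonzero finitely generated commutative unital algebras, and an ideal is \emph{cofinite} if it has finite codimension over $\kk$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Commutative algebras}

For a finitely generated $B$-module $M$, let $M_\fin$ be the set of elements annihilated by some cofinite ideal. Since $B$ is Noetherian, this is the largest finite dimensional submodule of $M$, and $(M/M_\fin)_\fin=0$.

Let $\fd$ be the kernel of the multiplication map $B\otimes B\to B$. We write $\fd_{ij}$ for the ideal of $B^{\otimes n}$ generated by $\fd$ placed in the factors $i$ and $j$. For an ideal $\fm$ of $B$, we write $\fm_i$ for the ideal generated by $\fm$ placed in the factor $i$. Set
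\begin{equation}\label{eq:e}
  \fe=\fe(n,\fm)=\prod_{1\le i<j\le n}\fd_{ij}\ \prod_{i=1}^n\fm_i\ \subseteq B^{\otimes n}.
\end{equation}

\begin{lem}\label{lem:regular}
Let $M$ be a finitely generated $B$-module with $M_\fin=0$, let $W$ be a vector space, and let $\fm$ be cofinite. Then no nonzero element of $M^{\otimes n}\otimes W$ is annihilated by a power of $\fe$.
\end{lem}

\begin{proof}
Otherwise some $\omega\ne0$ is annihilated by one of the ideals $\fm_i$ or $\fd_{ij}$. Contracting $\omega$ with linear forms on all tensor factors other than the $i$-th, we obtain a nonzero finite dimensional subspace $M'\subseteq M$. In the first case $\fm M'=0$. In the second case the actions of $b\in B$ on the factors $i$ and $j$ of $\omega$ agree, so $BM'\subseteq M'$. In both cases $M'\subseteq M_\fin$, a contradiction.
\end{proof}

\begin{lem}\label{lem:generic}
If $M$ is a finitely generated $B$-module with $M_\fin=0$, then there is a linear form $\psi$ on $M$ whose kernel contains no nonzero submodule.
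\end{lem}

\begin{proof}
Choose at most countable bases $(e_k)$ of $M$ and $(b_l)$ of $B$. Let $\kk_0\subseteq\kk$ be a countable subfield containing the matrix entries of all the $b_l$ acting on $M$. Choose the values $\psi(e_k)$ to be algebraically independent over $\kk_0$.

Suppose $\psi(Bm)=0$ with $m=\sum_{k\le r}c_ke_k\ne0$, and put $F=\kk_0(c_1,\dots,c_r)$. Since $Bm$ is infinite dimensional, some $r+1$ of the vectors $b_lm$ are linearly independent. They lie in the $F$-span of $e_1,\dots,e_N$ for some $N$, and so give $r+1$ independent $F$-linear relations among $\psi(e_1),\dots,\psi(e_N)$. Hence $F(\psi(e_1),\dots,\psi(e_N))$ has transcendence degree at most $r+N-(r+1)<N$ over $\kk_0$, a contradiction.
\end{proof}

\subsection{Lie superalgebras}

Let $L$ be a Lie superalgebra of at most countable dimension, let $V$ be an irreducible $L$-module, and let $R$ be the image of $U(L)$ in $\End_\kk V$. Since $\kk$ is uncountable, Dixmier's form of Schur's lemma applies. The operators supercommuting with $R$ form either $\kk$ or $\kk\oplus\kk\jmath$, where $\jmath$ is odd and $\jmath^2=1$. The following is a super version of a well-known fact about prime rings \cite{Mar69}.

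\begin{lem}\label{lem:density}
For $n\ge1$, the linear map $R^{\otimes(n+1)}\to\Hom_\kk(R^{\otimes n},R)$ given by
\[
  a_0\otimes\dots\otimes a_n\mapsto\bigl(r_1\otimes\dots\otimes r_n\mapsto\pm\, a_0r_1a_1\cdots r_na_n\bigr)
\]
is injective. Here the sign is $(-1)^{\sum_{1\le i\le j\le n}|r_i||a_j|}$. In particular, an element of $R$ that supercommutes with $R$ is a scalar.
\end{lem}

\begin{proof}
Put $\tilde R=R$ or $\tilde R=R+R\jmath$, according to the two cases above. Only scalars supercommute with $\tilde R$, so $\tilde R$ is dense in $\End_\kk V$ by the Jacobson density theorem.

Suppose $\omega$ lies in the kernel. The corresponding expression then vanishes for all homogeneous $r_i\in\tilde R$, because each $\jmath$ can be moved to the far right at the cost of a sign that is the same for all terms of $\omega$. Its value on a given vector involves each $r_i$ on only finitely many vectors. By density, applied to $r_n,\dots,r_1$ in turn, it vanishes for all homogeneous $r_i\in\End_\kk V$. Taking the $r_i$ of rank one shows that all matrix coefficients of $\omega$ are zero. For the last statement, note that $a\otimes1-1\otimes a$ lies in the kernel when $a$ supercommutes with $R$.
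\end{proof}

\begin{lem}\label{lem:simple}
Let $\g$ be a finite dimensional simple Lie superalgebra and $C$ a commutative unital algebra. Every ideal of $\g\otimes C$ that is a $C$-submodule equals $\g\otimes I$ for an ideal $I$ of $C$.
\end{lem}

\begin{proof}
By Burnside's theorem, $\ad\g$ and the parity operator generate $\End_\kk\g$. So the ideal is stable under $(\End_\kk\g)\otimes C$.
\end{proof}

The next result is the Dixmier--Moeglin equivalence \cite{Dix77,Moe80}, as extended to superalgebras by Letzter. It is needed only in Section~\ref{sec:free}.

\begin{prop}[\cite{Let89}]\label{prop:DM}
Let $D$ be a finite dimensional Lie superalgebra, and regard the Noetherian algebra $U(D)$ as ungraded. A prime ideal $\fp$ is the annihilator of an ungraded simple module if and only if the Goldie quotient ring of $U(D)/\fp$ has center $\kk$.
\end{prop}

\section{Superalgebras of current type}\label{sec:type}

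In this section we isolate the properties of equivariant map superalgebras that the proof uses.

\begin{defin}[Current type]\label{def:type}
A Lie superalgebra $L$ of at most countable dimension is of \emph{current type} over $B$ if it is equipped with a central ideal $Z$ such that:
\begin{enumerate}
  \item $\bL=L/Z$ is a Lie superalgebra over $B$ that is finitely generated as a $B$-module;
  \item\label{item:local} the map $\bL\otimes\bL\to L$ induced by the bracket vanishes on $\fd^2(\bL\otimes\bL)$.
\end{enumerate}
\end{defin}

If $Z=0$, condition~\eqref{item:local} is automatic, since the bracket already vanishes on $\fd(L\otimes L)$.

\begin{example}[Equivariant map superalgebras]\label{eg:EMSA}
Let a finite group $\Gamma$ act by automorphisms on $A$ and on a finite dimensional Lie superalgebra $\g$. By Noether's theorem, $B=A^\Gamma$ is finitely generated and $A$ is a finite $B$-module. Hence $L=(\g\otimes A)^\Gamma$ is of current type over $B$, with $Z=0$.
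\end{example}

In this example, averaging over $\Gamma$ shows that $\fm L=(\g\otimes\fm A)^\Gamma$ for every ideal $\fm$ of $B$.

\begin{defin}[Generalized evaluation module]
A module for an equivariant map superalgebra $L$ is a \emph{generalized evaluation module} if it is annihilated by $\fm L$ for some cofinite ideal $\fm$ of $B$. We do not require the module to be finite dimensional.
\end{defin}

For the irreducible finite dimensional modules considered in \cite{Sav14}, this agrees with the terminology used there.

\begin{lem}\label{lem:perfect}
Let $\bL$ be a perfect Lie superalgebra over $B$ that is finitely generated as a $B$-module. Then every central extension $L$ of $\bL$ of at most countable dimension is of current type.
\end{lem}

\begin{proof}
Consider the maps $\bL^{\otimes3}\to L$ given by $[[x,y],z]$, $[x,[y,z]]$ and $[y,[x,z]]$. The second vanishes on $\fd_{23}\bL^{\otimes3}$ and the third on $\fd_{13}\bL^{\otimes3}$. By the Jacobi identity, the first vanishes on $\fd_{13}\fd_{23}\bL^{\otimes3}$. The image of this space under $x\otimes y\otimes z\mapsto[x,y]\otimes z$ is $\fd^2([\bL,\bL]\otimes\bL)=\fd^2(\bL\otimes\bL)$.
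\end{proof}

In particular, the universal central extension of a perfect equivariant map superalgebra is of current type.

\section{Currents}\label{sec:currents}

In this section and the next, $L$ is of current type over $B$ and $V$ is an irreducible $L$-module. We write $\rho\colon U(L)\to R\subseteq\End_\kk V$ for the representation, where $R$ is its image. Since $Z$ is central, the adjoint action of $L$ on $R$ factors through $\bL$. We denote it by $[y,r]$ for $y\in\bL$ and $r\in R$.

The superspace $\Hom_\kk(B,R)$ is a $B$-module via $(ba)(b')=a(bb')$. An element $y\in\bL$ acts on it by the $B$-linear operator
\[
  (\alpha(y)a)(b)=[y,a(b)].
\]

\begin{defin}[The module of currents]
For $y,x\in\bL$, define $\langle y,x\rangle\in\Hom_\kk(B,R)$ by
\[
  \langle y,x\rangle(b)=\rho([by,x]),
\]
where the bracket is taken in $L$. Let $M$ be the span of the $\langle y,x\rangle$. We call its elements \emph{currents}.
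\end{defin}

\begin{lem}\label{lem:M}
The space $M$ is a finitely generated $B$-module and is stable under $\alpha(\bL)$. For $y\in\bL$ and $a,a'\in M$, the maps $B\otimes B\to R$ given by
\[
  b\otimes b'\mapsto[by,a(b')]\qquad\text{and}\qquad b\otimes b'\mapsto[a(b),a'(b')]
\]
vanish on $\fd^2$.
\end{lem}

\begin{proof}
The map $y\otimes x\mapsto\langle y,x\rangle$ is $B$-linear in $y$ and factors through $(\bL\otimes\bL)/\fd^2(\bL\otimes\bL)$. This quotient is finitely generated over $B\otimes1$, because $(B\otimes B)/\fd^2$ is. So $M$ is a finitely generated $B$-module. The Jacobi identity gives
\[
  \alpha(y')\langle y,x\rangle=\langle[y',y],x\rangle\pm\langle y,[y',x]\rangle.
\]
Finally, $\langle y,x\rangle(b)$ is the image under $\rho$ of a lift of $b[y,x]\in\bL$. The last assertion therefore follows from Definition~\ref{def:type}\eqref{item:local}.
\end{proof}

For a cofinite ideal $\fm$ of $B$, let
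\[
  R^\fm=\{r\in R\mid[\fm\bL,r]=0\}.
\]
This is a subalgebra of $R$. It is stable under the adjoint action because $\fm\bL$ is an ideal of $\bL$. For $n\ge1$, define the $B^{\otimes n}$-linear map
\begin{gather*}
  \mu\colon M^{\otimes n}\otimes R^\fm\to\Hom_\kk(B^{\otimes n},R),\\
  \mu(a_1\otimes\dots\otimes a_n\otimes s)(b_1\otimes\dots\otimes b_n)=a_1(b_1)\cdots a_n(b_n)\,s.
\end{gather*}
The next result says that, away from the diagonals and from finitely many points, products of currents satisfy no linear relations.

\begin{prop}\label{prop:independence}
If $\omega\in\ker\mu$, then $\omega$ is annihilated by a power of the ideal $\fe=\fe(n,\fm)$ of~\eqref{eq:e}.
\end{prop}

\begin{proof}
Put $\cK=\ker\mu$, a graded $B^{\otimes n}$-submodule. For $y\in\bL$ and $1\le i\le n$, let $\alpha_i(y)$ denote $\alpha(y)$ acting on the $i$-th factor of $M^{\otimes n}\otimes R^\fm$, with the Koszul sign. Let $\alpha_{n+1}(y)$ denote the adjoint action on the last factor. All of these operators commute with $B^{\otimes n}$.

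\medskip

\emph{Claim 1:} We have $\fe^4\alpha_i(y)\cK\subseteq\cK$ for $1\le i\le n$ and $y\in\bL$.

\medskip

Fix $\eta\in\cK$ and number the factors of $B\otimes B^{\otimes n}$ by $0,1,\dots,n$. For $1\le j\le n+1$, define a linear map $F_j$ on this algebra by
\[
  F_j(b\otimes g)=g\,\alpha_j(by)\,\eta,\qquad b\in B,\ g\in B^{\otimes n}.
\]
The Leibniz rule for $\ad(by)$, applied to $\mu(g\eta)=0$, shows that $\sum_jF_j$ takes values in $\cK$. For $j\le n$, the map $F_j$ vanishes on $\fd_{0j}^2$ by Lemma~\ref{lem:M}. The map $F_{n+1}$ vanishes on $\fm_0$ by the definition of $R^\fm$. Hence
\[
  F_i(\ff+\fd_{0i}^2)\subseteq\cK,\qquad\text{where}\quad\ff=\fm_0\prod_{1\le j\le n,\ j\ne i}\fd_{0j}^2.
\]
Modulo $\fd_{0i}$ the factors $0$ and $i$ are identified, and $\ff$ becomes $\fm_i\prod_{j\ne i}\fd_{ij}^2$, which contains $\fe^2$. Thus $1\otimes\fe^2\subseteq\ff+\fd_{0i}$. Squaring gives $1\otimes\fe^4\subseteq\ff+\fd_{0i}^2$. Since $F_i(1\otimes g)=g\,\alpha_i(y)\eta$, the claim follows.

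\medskip

Let $\cE$ be the unital $B$-subalgebra of $\End_BM$ generated by $\alpha(\bL)$. It is a submodule of the finitely generated $B$-module $\End_BM$. So there is an $\ell$ such that $\cE$ is spanned over $B$ by products of at most $\ell$ operators $\alpha(y)$. We may assume that $\omega$ is homogeneous. By Claim~1,
\[
  \cK':=\fe^{4\ell n}\,\cE^{\otimes n}\,\omega\ \subseteq\ \cK.
\]
By construction, $\cK'$ is stable under $B^{\otimes n}$ and under every $\alpha_i(y)$ with $i\le n$. It remains to prove that $\cK'=0$.

For homogeneous $r_1,\dots,r_n\in R$, define a linear map $\Theta_{r_1,\dots,r_n}\colon M^{\otimes n}\otimes R^\fm\to R$ by
\[
  a_1\otimes\dots\otimes a_n\otimes s\mapsto\pm\,a_1(1)\,r_1\,a_2(1)\,r_2\cdots a_n(1)\,r_n\,s.
\]

\medskip

\emph{Claim 2:} Each $\Theta_{r_1,\dots,r_n}$ vanishes on $\cK'$.

\medskip

We may assume that the $r_j$ are words in homogeneous elements of $\rho(L)$, and we induct on their total length. If all the words are empty, the claim holds because $\cK'\subseteq\cK$. Otherwise, let $r_j=\rho(x)r_j'$ be the first nonempty word. Let $\Theta'$ be the map obtained by replacing $r_j$ with $r_j'$. Move $\rho(x)$ to the far left, past $a_j(1),\dots,a_1(1)$. For homogeneous $\eta\in\cK'$, this expresses $\Theta_{r_1,\dots,r_n}(\eta)$ as a signed sum of
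\[
  \rho(x)\Theta'(\eta)\qquad\text{and}\qquad\Theta'(\alpha_i(x)\eta),\quad 1\le i\le j.
\]
All of these vanish by induction, which proves the claim.

\medskip

Now let $\eta\in\cK'$. Claim~2 and Lemma~\ref{lem:density} show that $\eta$ is sent to zero by the map
\[
  a_1\otimes\dots\otimes a_n\otimes s\mapsto a_1(1)\otimes\dots\otimes a_n(1)\otimes s\in R^{\otimes(n+1)}.
\]
The same holds for $g\eta$, for every $g\in B^{\otimes n}$. So $\eta$ lies in the kernel of the canonical map
\[
  \Hom_\kk(B,R)^{\otimes n}\otimes R\to\Hom_\kk(B^{\otimes n},R^{\otimes(n+1)}).
\]
This map is injective. Hence $\cK'=0$, and in particular $\fe^{4\ell n}\omega=0$.
\end{proof}

\section{Annihilators of irreducible modules}\label{sec:control}

We keep the assumptions of Section~\ref{sec:currents} and put $P=\ker\rho\subseteq U(L)$.

\begin{defin}[The ideal $D$]
Let $D$ be the set of $x\in L$ such that $\rho([\fm\bL,x])=0$ for some cofinite ideal $\fm$ of $B$.
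\end{defin}

\begin{theo}\label{thm:control}
Let $L$ be of current type, for instance any equivariant map superalgebra, and let $V$ be any irreducible $L$-module. Then $D$ is an ideal of $L$, the space $\rho(D)$ is finite dimensional, and
\[
  P=U(L)\,\bigl(P\cap U(D)\bigr).
\]
Equivalently, the PBW monomials in an ordered homogeneous basis of a complement to $D$ in $L$ give a basis of $R$ as a right $\rho(U(D))$-module.
\end{theo}

\begin{proof}
Let $\bar M=M/M_\fin$ and let $\fm=\Ann_BM_\fin$, a cofinite ideal. Consider the linear map
\[
  \phi\colon L\to\Hom_B(\bL,\bar M),\qquad\phi(x)(y)=\langle y,x\rangle+M_\fin.
\]
If $x\in D$, then every $\langle y,x\rangle$ is annihilated by a cofinite ideal, so $\phi(x)=0$. Conversely, if $\phi(x)=0$, then $\rho([\fm\bL,x])=0$. Thus
\[
  D=\ker\phi=\{x\in L\mid\rho(x)\in R^\fm\}.
\]
It follows that $D$ is an ideal and that $\rho(U(D))\subseteq R^\fm$.

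The map $x\mapsto\langle\,\cdot\,,x\rangle$ sends $D$ into the finite dimensional space $\Hom_B(\bL,M_\fin)$. If $x$ is in its kernel, then $\rho(x)$ supercommutes with $R$ and so is a scalar. Hence $\rho(D)$ is finite dimensional.

Choose an ordered homogeneous basis $(x_k)$ of a complement to $D$. For an admissible multi-index $\mathbf k=(k_1,\dots,k_p)$, write $x_{\mathbf k}=x_{k_1}\cdots x_{k_p}$ for the PBW monomial and put $|\mathbf k|=p$. By the PBW theorem, $U(L)=\bigoplus_{\mathbf k}x_{\mathbf k}U(D)$. So the two forms of the remaining assertion are equivalent. If they fail, there is a relation
\begin{equation}\label{eq:relation}
  \sum_{|\mathbf k|\le n}\rho(x_{\mathbf k})\,s_{\mathbf k}=0,\qquad s_{\mathbf k}\in\rho(U(D)),
\end{equation}
in which $n\ge1$ and $s_{\mathbf k}\ne0$ for some $\mathbf k$ with $|\mathbf k|=n$.

Fix homogeneous $y_1,\dots,y_n\in\bL$. Apply $\ad(b_1y_1)\cdots\ad(b_ny_n)$ to~\eqref{eq:relation} and expand by the Leibniz rule. In each resulting term, each of the $n$ derivations falls either on a letter of $x_{\mathbf k}$ or on $s_{\mathbf k}$. We regard each term as a linear function of $b_1\otimes\dots\otimes b_n\in B^{\otimes n}$. There are three kinds of terms.
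\begin{enumerate}
  \item The $j$-th derivation falls on $s_{\mathbf k}$ for some $j$. The term then vanishes on $\fm_j$, since $s_{\mathbf k}$ lies in the $\ad$-stable space $R^\fm$.
  \item At least two derivations fall on the same letter. If the two innermost of these are the $i$-th and the $j$-th, the term vanishes on $\fd_{ij}^2$ by Lemma~\ref{lem:M}.
  \item We have $|\mathbf k|=n$, and exactly one derivation falls on each letter. The term is then, up to sign, a product of $n$ currents evaluated at $b_1,\dots,b_n$ in some order, followed by $s_{\mathbf k}$. By Lemma~\ref{lem:M}, reordering the currents by the Koszul rule changes the term by functions that vanish on some $\fd_{ij}^2$.
\end{enumerate}
The ideal $\fe^2$ is contained in every $\fm_j$ and every $\fd_{ij}^2$. We conclude that $\mu(\omega)$ vanishes on $\fe^2$, where
\[
  \omega=\sum_{|\mathbf k|=n}\ \sum_{\sigma\in S_n}\pm\,\langle y_1,x_{k_{\sigma(1)}}\rangle\otimes\dots\otimes\langle y_n,x_{k_{\sigma(n)}}\rangle\otimes s_{\mathbf k}.
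\]
In other words, $\fe^2\omega\subseteq\ker\mu$. Since $\fe^2$ is finitely generated, Proposition~\ref{prop:independence} shows that $\omega$ is annihilated by a power of $\fe$. By Lemma~\ref{lem:regular}, the image of $\omega$ in $\bar M^{\otimes n}\otimes R$ is zero.

This image is the value at $(y_1,\dots,y_n)$ of $(\phi^{\otimes n}\otimes1)(\xi)$, where
\[
  \xi=\sum_{|\mathbf k|=n}\ \sum_{\sigma\in S_n}\pm\,x_{k_{\sigma(1)}}\otimes\dots\otimes x_{k_{\sigma(n)}}\otimes s_{\mathbf k}\ \in\ (L/D)^{\otimes n}\otimes R.
\]
The $y_j$ were arbitrary and $\phi$ is injective on $L/D$, so $\xi=0$. But in characteristic zero the supersymmetrizations of distinct PBW monomials are linearly independent. Hence $s_{\mathbf k}=0$ whenever $|\mathbf k|=n$, a contradiction.
\end{proof}

When there is no central extension, $D$ can be read off from the elements that act by scalars.

\begin{lem}\label{lem:D}
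Suppose $Z=0$, and let $K=\{x\in L\mid\rho(x)\in\kk\}$. Then $K$ is an ideal and a $B$-submodule of $L$, and $D/K=(L/K)_\fin$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:density}, $x\in K$ if and only if $\rho([L,x])=0$. Since $[by,x]=[y,bx]$, it follows that $K$ is a $B$-submodule, and that $\rho([\fm L,x])=0$ if and only if $\fm x\subseteq K$.
\end{proof}

\begin{rem}
Finite generation of $A$ cannot be dropped. Let $\g$ be a simple Lie algebra and let $W$ be a nontrivial irreducible finite dimensional $\g$-module. Then $W\otimes\kk(t)$ is an irreducible module for the infinite dimensional simple Lie algebra $\g\otimes\kk(t)$, and its annihilator in the enveloping algebra is nonzero.
\end{rem}

\section{Classification of primitive ideals over curves}\label{sec:curves}

In this section $\g$ is a finite dimensional simple Lie superalgebra (possibly a Lie algebra), $A$ is a domain of Krull dimension one, and the finite group $\Gamma$ acts on $\g$ and faithfully on $A$. The action may have fixed points. We put $B=A^\Gamma$ and $L=(\g\otimes A)^\Gamma$.

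\begin{lem}\label{lem:just-infinite}
Every nonzero ideal $H$ of $L$ contains $\fm L$ for some cofinite ideal $\fm$ of $B$.
\end{lem}

\begin{proof}
The fraction field $E$ of $A$ is Galois over that of $B$, with group $\Gamma$. By Galois descent, $E\otimes_BL\cong\g\otimes E$. By Lemma~\ref{lem:simple}, $H$ spans $\g\otimes E$ over $E$, and hence so does $[H,L]$. Now $[H,L]$ is a $B$-submodule of $L$ contained in $H$. So $L/[H,L]$ is a finitely generated torsion $B$-module, and its annihilator is a nonzero ideal of the one-dimensional domain $B$.
\end{proof}

\begin{theo}\label{thm:curves}
Every irreducible $L$-module either is a generalized evaluation module or has zero annihilator in $U(L)$. Modules of the second kind exist. Thus, identifying ideals of quotients with their preimages,
\[
  \Prim U(L)=\{0\}\ \sqcup\bigcup_{\fm\ \mathrm{cofinite}}\Prim U(L/\fm L).
\]
\end{theo}

\begin{proof}
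Apply Theorem~\ref{thm:control} to an irreducible representation $\rho$. If $D=0$, then $P=0$. If $D\ne0$, then $D$ has finite codimension by Lemma~\ref{lem:just-infinite}, so $\rho(L)$ is finite dimensional. The ideal $L\cap P$ is then nonzero, and so contains some $\fm L$.

For the existence statement, take a nonzero $h\in L_{\bar0}$. Then $Bh\cong B$ is an abelian subalgebra of $L$. Choose a linear form $\psi$ on $Bh$ as in Lemma~\ref{lem:generic}. The cyclic module $U(L)\otimes_{U(Bh)}\kk_\psi$ has an irreducible quotient. This quotient contains a nonzero vector on which $Bh$ acts by $\psi$. Since $\psi(\fm h)\ne0$ for every cofinite $\fm$, it is not a generalized evaluation module.
\end{proof}

For example, let $\Gamma$ be trivial and $\g$ basic classical. Combining Theorem~\ref{thm:curves} with \cite[Thm.~4.16]{Sav14}, we see that an irreducible highest weight $(\g\otimes A)$-module is either quasifinite or faithful over $U(\g\otimes A)$.

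Now let $\g$ be a simple Lie algebra or a basic classical Lie superalgebra, with a nondegenerate even invariant form $(\cdot,\cdot)$. Let $\sigma$ be an automorphism of finite order $m$ that preserves the form, and let $L\subseteq\g\otimes\kk[t^{\pm1}]$ be the corresponding twisted loop superalgebra. The \emph{derived affine superalgebra} is the central extension $\hat L=L\oplus\kk c$ with cocycle $\Res(dx,y)$.

\begin{cor}\label{cor:affine}
For every $k\ne0$, the superalgebra $U(\hat L)/(c-k)$ is simple.
\end{cor}

\begin{proof}
Here $B=\kk[t^{\pm m}]$. For $b\in B$ we have $\Res(d(bx),y)-\Res(dx,by)=\Res\bigl((x,y)\,db\bigr)$, and the right side vanishes on $\fd(L\otimes L)$. So $\hat L$ is of current type.

A maximal ideal containing $c-k$ is the kernel $P$ of an irreducible representation $\rho$. A finite order automorphism of the nonzero semisimple Lie algebra $[\g_{\bar0},\g_{\bar0}]$ has nonzero fixed points, and the form is nondegenerate on $\g_{\bar0}^\sigma$. So there is an $h\in\g_{\bar0}^\sigma$ with $(h,h)\ne0$. The relations
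\[
  [h\otimes t^{mi},h\otimes t^{-mj}]=mi\,\delta_{ij}(h,h)\,c
\]
show that $\rho(\hat L)$ is infinite dimensional. Hence $D/\kk c$ has infinite codimension in $L$, and it is zero by Lemma~\ref{lem:just-infinite}. By Theorem~\ref{thm:control}, $P=(c-k)$.
\end{proof}

For Lie algebras, Corollary~\ref{cor:affine} is due to Biswal and Sierra \cite{BS21}. The next example shows that general ideals behave much less well than primitive ones.

\begin{example}
Let $\g$ be a simple Lie algebra with Killing form $\kappa$. We show that $U(\g\otimes\kk[t])$ fails the ascending chain condition on two-sided ideals. Let $\g\otimes\kk[t]$ act on $\kk e\oplus(\g\otimes\kk[t])\oplus\kk[t]$ trivially on the last summand and by
\[
  (x\otimes a)\,e=x\otimes a',\qquad(x\otimes a)(y\otimes b)=[x,y]\otimes ab+\kappa(x,y)\,a'b.
\]
The Casimir element of $\g$ acts as the projection $\pi$ onto the middle summand. The operator $(1-\pi)(x\otimes a)\pi(y\otimes t)(1-\pi)$ sends $e$ to $\kappa(x,y)a'$ and annihilates the other two summands. These operators span an infinite dimensional space, whose products with $\g\otimes\kk[t]$ on either side are zero. So each of its subspaces is an ideal in the image of the enveloping algebra.
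\end{example}

\section{Classification of primitive ideals for free actions}\label{sec:free}

In this section $\g$ is a finite dimensional simple Lie superalgebra, $A$ is any finitely generated algebra, and the finite group $\Gamma$ acts on $\g$ and on $A$, freely on the maximal ideals of $A$. This includes the twisted classification setting of \cite{Sav14}. Again we put $B=A^\Gamma$ and $L=(\g\otimes A)^\Gamma$. For abelian $\Gamma$, the description of ideals in the next lemma is \cite[Prop.~8.1]{Sav14}.

\begin{lem}\label{lem:ideals}
The superalgebra $L$ is perfect, and $L_{\bar0}$ and $L_{\bar1}$ are projective $B$-modules of constant rank, the first of positive rank. The map $J\mapsto JL$ is a bijection from the ideals of $B$ to the ideals of $L$.
\end{lem}

\begin{proof}
Since the action is free, $A$ is a Galois extension of $B$ \cite{CHR65}. Thus $A$ is faithfully flat over $B$, we have $A\otimes_BL\cong\g\otimes A$, and the $\Gamma$-stable ideals of $A$ are the ideals $JA$. The first sentence and the injectivity of $J\mapsto JL$ follow by faithfully flat descent. If $H$ is an ideal of $L$, then Lemma~\ref{lem:simple} gives $A\otimes_BBH=\g\otimes JA$ for some $J$. So $BH=JL$. Then $JL=[BH,L]=[H,L]\subseteq H$, and hence $H=JL$.
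\end{proof}

For an ideal $J$ of $B$, define $J^+\supseteq J$ by $J^+/J=(B/J)_\fin$, and set
\[
  L_J=L/JL,\qquad D_J=J^+L/JL.
\]
Since $L$ is projective, $D_J=(L_J)_\fin$. It is a finite dimensional Lie superalgebra, supported at the isolated and embedded closed points of $\Spec B/J$.

\begin{defin}[The set $\cQ(J)$]
An ideal of $U(D_J)$, or of a quotient on which $L$ acts, is \emph{stable} if it is preserved by $\ad L$. The \emph{core} of an ideal is the largest stable ideal contained in it. Let $\cQ(J)$ be the set of cores $Q$ of primitive ideals of $U(D_J)$ that satisfy $Q\cap D_J=0$. For $Q\in\cQ(J)$, let $P(J,Q)$ be the preimage in $U(L)$ of the two-sided ideal $U(L_J)Q$.
\end{defin}

The countability argument in the next proof follows ideas of Dixmier \cite{Dix77} and Irving \cite{Irv79}.

\begin{prop}\label{prop:necessary}
Let $V$ be an irreducible $L$-module whose annihilator in $L$ is $JL$, and let $Q$ be its annihilator in $U(D_J)$. Then $Q\in\cQ(J)$ and $\Ann_{U(L)}V=P(J,Q)$.
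\end{prop}

\begin{proof}
Regard $V$ as an $L_J$-module, and let $K$ be as in Lemma~\ref{lem:D}. Lemma~\ref{lem:ideals} gives $K=[K,L_J]$, so $K$ acts as zero and $K=0$. Hence $D=D_J$. By Theorem~\ref{thm:control}, the annihilator of $V$ in $U(L_J)$ is $U(L_J)Q$, and
\[
  R=\bigoplus_{\mathbf k}x_{\mathbf k}S,\qquad\text{where } S=U(D_J)/Q.
\]
Clearly $Q$ is stable and $Q\cap D_J=0$. It remains to find an irreducible $S$-module that is annihilated by no nonzero stable ideal of $S$.

Choose a homogeneous basis $(e_l)$ of $S$ and a countable subfield $\kk_0$ containing the structure constants of $R$ in the basis $(x_{\mathbf k}e_l)$. The $\kk_0$-span $R_0$ of this basis is a countable subring.

\medskip

\emph{Claim:} Every nonzero stable ideal $I$ of $S$ contains a nonzero element of $R_0$.

\medskip

The space $RI=\bigoplus x_{\mathbf k}I$ is an ideal of $R$. Choose a nonzero element $a=\sum_{i=1}^r\lambda_ia_i$ of $RI$, with $\lambda_i\in\kk$, with the $a_i\in R_0$ all of the same parity, and with $r$ minimal. For homogeneous $x\in R_0$, the element $a_1xa-axa_1\in RI$ has a shorter expression of this form, so it is zero. By Lemma~\ref{lem:density}, $a_1\otimes a=a\otimes a_1$. Thus $a_1\in\kk a\subseteq RI$. The coefficients of $a_1$ with respect to the $x_{\mathbf k}$ then lie in $I\cap R_0$, which proves the claim.

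\medskip

If $I$ is a nonzero stable ideal of $S$, then $IV=V$. So a product of two nonzero stable ideals is nonzero. Let $\fp$ be maximal among the ideals of $S$, graded or not, that contain no nonzero stable ideal. It follows that $\fp$ is prime. Put $T=S/\fp$.

By the claim, every ideal strictly containing $\fp$ contains one of the countably many stable ideals generated by nonzero elements of $S\cap R_0$. None of these lies in $\fp$. Hence some countable set of nonzero elements of $T$ meets every nonzero ideal of $T$.

Suppose that the center of the Goldie quotient ring of $T$ contains an element $z\notin\kk$. Then $z$ is transcendental over $\kk$, and $T\cap(z-\lambda)T$ is a nonzero ideal of $T$ for every $\lambda\in\kk$. So some $a\ne0$ lies in this ideal for uncountably many $\lambda$. The corresponding elements $(z-\lambda)^{-1}a\in T$ are linearly independent. This is impossible, as $T$ has at most countable dimension.

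By Proposition~\ref{prop:DM}, $\fp$ is therefore the annihilator of an ungraded simple module $W'$. The direct sum of $W'$ and its twist by the parity automorphism is naturally a graded $S$-module. Let $W$ be an irreducible graded submodule. Its annihilator is graded and is contained in $\fp$ or in the twist of $\fp$, hence in $\fp$. So no nonzero stable ideal annihilates $W$.
\end{proof}

\begin{theo}\label{thm:free}
The map
\[
  \{(J,Q)\mid J\text{ an ideal of }B,\ Q\in\cQ(J)\}\to\Prim U(L),\qquad(J,Q)\mapsto P(J,Q),
\]
is well defined and bijective.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:ideals} and Proposition~\ref{prop:necessary}, every primitive ideal has the form $P(J,Q)$. It suffices to construct, for each pair $(J,Q)$, an irreducible $L_J$-module whose annihilator is $0$ in $L_J$ and $Q$ in $U(D_J)$. Indeed, its annihilator in $U(L)$ is then $P(J,Q)$ by Proposition~\ref{prop:necessary}, and this ideal determines $J$ and $Q$.

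For $J=B$ we take the trivial module. Otherwise put $C=B/J$. By the Artin--Rees lemma, there is a cofinite ideal $\fm$ of $C$ with $\fm\cap C_\fin=0$. Then $\fm L_J\cap D_J=0$, and so $[\fm L_J,D_J]=0$.

For each associated prime of $C$, choose a maximal ideal containing it. By the Chinese remainder theorem, some $h\in(L_J)_{\bar0}$ is nonzero modulo each of these finitely many maximal ideals. Since $(L_J)_{\bar0}$ is projective, $\Ann_Ch$ vanishes locally at every associated prime, so it is zero. Thus $\fa=\fm h\cong\fm$ is an abelian subalgebra that commutes with $D_J$ and meets it trivially, and $\fa_\fin=0$. Choose a linear form $\psi$ on $\fa$ as in Lemma~\ref{lem:generic}.

Let $W$ be an irreducible $D_J$-module whose annihilator has core $Q$. Let $\fa$ act on $W$ by $\psi$, and let $V$ be an irreducible quotient of the cyclic module
\[
  U(L_J)\otimes_{U(D_J\oplus\fa)}W.
\]
Then $W$ embeds in $V$. The annihilator of $V$ in $U(D_J)$ is stable and annihilates $W$, so it is contained in $Q$. It contains $Q$ because $QU(L_J)=U(L_J)Q$.

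Finally, suppose that $J'L_J$ annihilates $V$, where $J'$ is an ideal of $C$. Then $\psi(J'\fa)=0$, so $J'\fm=0$. Hence $J'\subseteq C_\fin$, and $J'L_J\subseteq D_J\cap Q=0$.
\end{proof}

In particular, suppose that $J\ne B$ and that no maximal ideal is an associated prime of $B/J$. Then $D_J=0$, and exactly one primitive ideal meets $L$ in $JL$, namely the ideal generated by $JL$. We conclude with ring-theoretic characterizations of generalized evaluation modules.

\begin{cor}
Let $V$ be an irreducible $L$-module with annihilator $P$. The following conditions are equivalent:
\begin{enumerate}
  \item $V$ is a generalized evaluation module;
  \item $U(L)/P$ is right Noetherian;
  \item $U(L)/P$ has finite Gelfand--Kirillov dimension.
\end{enumerate}
If $\Gamma$ is trivial, these conditions hold whenever some nonzero element of $U(\g)$ annihilates $V$.
\end{cor}

\begin{proof}
Write $P=P(J,Q)$. If $J$ is cofinite, then $U(L)/P$ is a quotient of the enveloping algebra of the finite dimensional superalgebra $L_J$, and all three conditions hold. Suppose that $J$ is not cofinite. Then the subalgebra $\fa$ in the proof of Theorem~\ref{thm:free} is infinite dimensional. By Theorem~\ref{thm:control}, $U(L)/P$ is a free left module over $U(\fa)$, which is a polynomial algebra in infinitely many variables. So all three conditions fail. Moreover, $J^+\ne B$ in this case. If $\Gamma$ is trivial, $\g\otimes1$ therefore embeds in $L_J/D_J$, and $U(\g)$ embeds in $U(L)/P$ by Theorem~\ref{thm:control}.
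\end{proof}

\begin{thebibliography}{CMS16}

\bibitem[Bag15]{Bag15} I.~Bagci, \emph{On representations of Cartan map Lie superalgebras}, arXiv:1508.00877.

\bibitem[BP90]{BP90} J.~Bergen and D.~S. Passman, \emph{Delta methods in enveloping rings}, J. Algebra \textbf{133} (1990).

\bibitem[BS21]{BS21} R.~Biswal and S.~J. Sierra, \emph{Ideals in enveloping algebras of affine Kac--Moody algebras}, arXiv preprint (2021).

\bibitem[CFR21]{CFR21} L.~Calixto, V.~Futorny, and H.~Rocha, \emph{Harish-Chandra modules for map and affine Lie superalgebras}, arXiv:2104.07517.

\bibitem[Cha85]{Cha85} V.~Chari, \emph{Annihilators of Verma modules for Kac--Moody Lie algebras}, Invent. Math. \textbf{81} (1985).

\bibitem[Cha86]{Cha86} V.~Chari, \emph{Integrable representations of affine Lie-algebras}, Invent. Math. \textbf{85} (1986).

\bibitem[CHR65]{CHR65} S.~U. Chase, D.~K. Harrison, and A.~Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. \textbf{52} (1965).

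\bibitem[CM16]{CM16} L.~Calixto and T.~Macedo, \emph{Irreducible modules for equivariant map superalgebras and their extensions}, arXiv:1604.01622.

\bibitem[CM21]{CM21} L.~Calixto and T.~Macedo, \emph{Finite-dimensional representations of map superalgebras}, arXiv:2105.06994.

\bibitem[CMS16]{CMS16} L.~Calixto, A.~Moura, and A.~Savage, \emph{Equivariant map queer Lie superalgebras}, Canad. J. Math. \textbf{68} (2016).

\bibitem[CP86]{CP86} V.~Chari and A.~Pressley, \emph{New unitary representations of loop groups}, Math. Ann. \textbf{275} (1986).

\bibitem[Dix77]{Dix77} J.~Dixmier, \emph{Id\'eaux primitifs dans les alg\`ebres enveloppantes}, J. Algebra \textbf{48} (1977).

\bibitem[Duf77]{Duf77} M.~Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. (2) \textbf{105} (1977).

\bibitem[Duf82]{Duf82} M.~Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. \textbf{149} (1982).

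\bibitem[Irv79]{Irv79} R.~S. Irving, \emph{Noetherian algebras and the Nullstellensatz}, Lecture Notes in Math. \textbf{740}, Springer, 1979.

\bibitem[Kac98]{Kac98} V.~G. Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem[Lau18]{Lau18} M.~Lau, \emph{Classification of Harish-Chandra modules for current algebras}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem[Let89]{Let89} E.~Letzter, \emph{Primitive ideals in finite extensions of Noetherian rings}, J. London Math. Soc. (2) \textbf{39} (1989).

\bibitem[Mar69]{Mar69} W.~S. Martindale~III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra \textbf{12} (1969).

\bibitem[Moe80]{Moe80} C.~Moeglin, \emph{Id\'eaux primitifs des alg\`ebres enveloppantes}, J. Math. Pures Appl. \textbf{59} (1980).

\bibitem[Mus92]{Mus92} I.~M. Musson, \emph{A classification of primitive ideals in the enveloping algebra of a classical simple Lie superalgebra}, Adv. Math. \textbf{91} (1992).

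\bibitem[NSS12]{NSS12} E.~Neher, A.~Savage, and P.~Senesi, \emph{Irreducible finite-dimensional representations of equivariant map algebras}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem[Ros78]{Ros78} J.~E. Roseblade, \emph{Prime ideals in group rings of polycyclic groups}, Proc. London Math. Soc. (3) \textbf{36} (1978).

\bibitem[Sav14]{Sav14} A.~Savage, \emph{Equivariant map superalgebras}, Math. Z. \textbf{277} (2014); arXiv:1202.4127.

\end{thebibliography}

\end{document}
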